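\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1} \partial \overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\vp}{\varphi}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Finite time collapsing and extinction]{Finite time collapsing and extinction of the Chern-Ricci flow}
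\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact complex manifold of any dimension has a solution of the Chern-Ricci flow whose volume tends to zero in finite time if and only if its canonical bundle is not pseudoeffective, and that it then also has a solution which shrinks to a point. We determine the uniform closure of the set of initial metrics of such solutions. Moreover, every K\"ahler metric whose flow collapses in finite time is a smooth limit of Hermitian metrics whose flows shrink to a point at the same time.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a compact connected complex manifold of dimension $n$. A smooth positive volume form $\Omega$ on $X$ has a Ricci form $\Ric(\Omega)=-\ddbar\log\Omega$, and for a Hermitian metric $\omega$ we put $\Ric(\omega)=\Ric(\omega^n)$. The canonical bundle $K_X$ is {\em pseudoeffective} if $-\Ric(\Omega)+\ddbar u\geq 0$ for some quasi-plurisubharmonic function $u$. By a theorem of Yang \cite{Ya}, which rests on a duality lemma of Lamari \cite{La}, this fails exactly when $X$ has a Hermitian metric with $\tr{\omega}{\Ric(\omega)}>0$. If $X$ is K\"ahler, it fails exactly when $X$ is uniruled \cite{BDPP,Ou}.

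For instance, $K_X$ is not pseudoeffective if $X$ has a {\em Fano fibration}, that is, a holomorphic map $\pi:X\to Y$ with connected fibers onto a normal compact K\"ahler space of smaller dimension, with $-K_X$ relatively ample. Further examples are the Calabi-Eckmann manifolds, the products $M\times\mathbb{CP}^1$ with $M$ any compact complex manifold, and all their blowups.

Given a Hermitian metric $\omega_0$ on $X$, consider the equation
\begin{equation}\label{crf}
\left\{
\begin{aligned}
&\frac{\de}{\de t}\omega(t)=-\Ric(\omega(t))\\
&\omega(0)=\omega_0.
\end{aligned}
\right.
\end{equation}
This is the K\"ahler-Ricci flow when $d\omega_0=0$, and the Chern-Ricci flow \cite{Gi,TW} in general. By \cite[Theorem 1.2]{TW} its maximal existence time is
\begin{equation}\label{time}
T=\sup\{t\geq 0\ |\ \omega_0-t\Ric(\omega_0)+\ddbar\psi>0\textrm{ for some smooth }\psi\}.
\end{equation}
The flow has {\em finite time collapsing} if $T<\infty$ and $\vol(X,\omega(t))\to 0$ as $t\to T$, and {\em finite time extinction} if $T<\infty$ and $\diam(X,\omega(t))\to 0$.

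For K\"ahler metrics both phenomena are now classified. Tosatti and Y. Zhang \cite{TZ} proved the following two statements for $n\leq 3$. First, a compact K\"ahler manifold has a K\"ahler metric with finite time collapsing if and only if it has a Fano fibration. Second, a K\"ahler metric has finite time extinction if and only if its class is a positive multiple of $c_1(X)$. The second statement had been conjectured by Tian \cite{Ti}. Its ``if'' part is due to Perelman (see \cite{ST}), the case of rational classes to Song \cite{So}, and the general case to J. Zhang \cite{Zh}. Hacon and Xie \cite{HX} then obtained both statements in all dimensions from their transcendental base-point-free theorem, and Jian and Song \cite{JS} showed that the flow converges to a metric space homeomorphic to $Y$.

With the restriction on the dimension gone, the hypothesis that remains in these results is the K\"ahler condition, and this is the one we remove.

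\begin{question}\label{quest}
Which compact complex manifolds, and which Hermitian metrics on them, give rise to finite time collapsing or extinction?
\end{question}

Tosatti and Weinkove \cite[Theorem 1.5]{TW} showed that a surface with a collapsing Gauduchon metric is birationally ruled or of class VII, and their survey \cite[Section 5]{TW3} compares this with the picture in \cite{TZ}. Gromov-Hausdorff limits have been computed for explicit solutions on Hopf surfaces \cite{TW2} and on some torus bundles \cite{CGG}, and noncollapsing singularities are studied in \cite{TW2,Da}. The main theorem of this paper identifies the manifolds in Question \ref{quest}.

\begin{theorem}\label{main}
For a compact complex manifold $X^n$ the following are equivalent:
\begin{itemize}
\item[(a)] $K_X$ is not pseudoeffective.
\item[(b)] Some solution of \eqref{crf} on $X$ has finite time collapsing.
\item[(c)] Some solution of \eqref{crf} on $X$ has finite time extinction.
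\item[(d)] There are a smooth $(1,1)$ form $\beta\geq 0$ with $\beta^n=0$ and a volume form $\Omega$ such that $\beta+\Ric(\Omega)>0$.
\end{itemize}
\end{theorem}

In particular, a compact K\"ahler manifold is uniruled if and only if some solution of \eqref{crf} shrinks it to a point in finite time, with no surgeries.

To describe the initial metrics, call a smooth real $(1,1)$ form $\alpha$, closed or not, {\em big} if $\alpha+\ddbar u\geq\ve\omega_0$ for some $\ve>0$ and some quasi-plurisubharmonic function $u$.

\begin{theorem}\label{main2}
Let $(X,\omega_0)$ be a compact Hermitian manifold with $T<\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] The form $\alpha=\omega_0-T\Ric(\omega_0)$ is not big.
\item[(b)] $\omega_0$ is a uniform limit of Hermitian metrics with finite time collapsing.
\item[(c)] $\omega_0$ is a uniform limit of Hermitian metrics with finite time extinction.
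\end{itemize}
If they hold, the approximating metrics can be chosen so that their flows have both collapsing and extinction exactly at time $T$.
\end{theorem}

One has to pass to limits here, because a K\"ahler metric which collapses onto a base of positive dimension satisfies (a) and does not become extinct. For K\"ahler metrics we can make the approximation smooth.

\begin{theorem}\label{main3}
Let $\omega_0$ be a K\"ahler metric on a compact manifold $X$ whose flow collapses at time $T<\infty$. Then $\omega_0$ is a $C^\infty$ limit of Hermitian metrics whose flows have both collapsing and extinction at time $T$.
\end{theorem}

So in Tian's conjecture the hypothesis $d\omega_0=0$ cannot be replaced by the smallness of $d\omega_0$ in any $C^k$ norm. Theorem \ref{main3} is the only place where we use \cite{HX}, and for $n\leq 3$ the result of \cite{TZ} suffices.

Our initial metrics have the form $\beta+T\Ric(\Omega)$, with $\beta\geq 0$ degenerate everywhere and with a kernel that is far from integrable. That brackets of null directions can collapse additional directions was observed in \cite{TW2} for the explicit solution on a Hopf surface. In our situation the rank of $\beta$ jumps and there is no formula for the solution. In Section \ref{sectvol} we construct $\beta$, and use the maximum principle of Bony \cite{Bo} to show that $\omega(t)\to\beta$ as currents. This controls the volume but not the diameter. In Section \ref{sectext} we use the nonintegrability a second time, to build a background metric whose orthogonal bisectional curvature is positive along $\ker\beta$. This gives a gradient bound for the potential up to time $T$, from which extinction follows.

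We do not know whether the approximation in Theorem \ref{main2} can always be made smooth, or whether extinction can always be achieved with a Gauduchon metric, or at Perelman's rate $\sqrt{T-t}$. Remarks \ref{rate} and \ref{gaud} contain partial results on the last two questions.

\section{Finite time collapsing}\label{sectvol}
Here we construct the initial metrics, and prove all the assertions of the introduction except for the decay of the diameter.

For a real $(1,1)$ form $\gamma=\sqrt{-1}\gamma_{i\ov{j}}dz^i\wedge d\ov{z}^j$ and $\xi\in T^{1,0}X$ we write $\gamma(\xi)=\gamma_{i\ov{j}}\xi^i\ov{\xi^j}$. A quasi-plurisubharmonic function $u$ is $\gamma$-psh if $\gamma+\ddbar u\geq 0$. By restricting to small holomorphic discs one sees that, for $u$ $\gamma$-psh and $v$ smooth,
\begin{equation}\label{visc}
u+v\textrm{ has a local maximum at }x\quad\Longrightarrow\quad\ddbar v\leq\gamma\textrm{ at }x.
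\end{equation}

Suppose $T<\infty$, fix a volume form $\Omega$ and let $\hat{\omega}_t=\omega_0-t\Ric(\Omega)$. The solution of \eqref{crf} is $\omega=\omega(t)=\hat{\omega}_t+\ddbar\vp$, where
\begin{equation}\label{ma}
\dot{\vp}=\log\frac{\omega^n}{\Omega},\qquad\vp(0)=0.
\end{equation}
We put $\Box=\frac{\de}{\de t}-\tr{\omega}{\ddbar}$, $S=\tr{\omega_0}{\omega}$ and $\tau=\tr{\omega}{\omega_0}$. Constants $C$ do not depend on $t\in[0,T)$. We have
\begin{equation}\label{evol}
\Box\vp=\dot{\vp}-n+\tr{\omega}{\hat{\omega}_t},\qquad\Box\dot{\vp}=-\tr{\omega}{\Ric(\Omega)},
\end{equation}
and so $\Box(t\dot{\vp}-\vp-nt)=-\tau<0$. The maximum principle gives first $\vp\leq Ct$ and then $t\dot{\vp}\leq\vp+nt\leq Ct$. Also $\tau\geq C^{-1}e^{-\dot{\vp}/n}$ by the arithmetic-geometric mean inequality. Thus, for every $\ve>0$,
\begin{equation}\label{basic}
\vp\leq C,\qquad\dot{\vp}\leq C,\qquad\tau\geq C^{-1},\qquad-\dot{\vp}\leq\ve\tau+C_\ve.
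\end{equation}

We begin with the obstruction. The next lemma is essentially known (cf. \cite{TW2,Da}). Its proof combines the barrier of Tsuji \cite{Ts} with a device of Phong and Sturm \cite{PS}.

\begin{lemma}\label{big}
If $\omega_0-T\Ric(\omega_0)$ is big, there is a proper analytic subset $E\subset X$ such that the metrics $\omega(t)$ are uniformly equivalent to $\omega_0$ on compact subsets of $X\backslash E$. In particular there is neither collapsing nor extinction.
\end{lemma}
\begin{proof}
Take $\Omega=\omega_0^n$. By Demailly's regularization theorem \cite{De}, the function $u$ in the definition of bigness can be taken to be smooth outside a proper analytic subset $E$, and to tend to $-\infty$ along $E$. For some $t_0<T$ and $\ve>0$ we then have $\hat{\omega}_t+\ddbar u\geq 2\ve\omega_0$ on $(X\backslash E)\times[t_0,T)$, where we work from now on. The function $v=\vp-u$ tends to $+\infty$ along $E$, and $\Box v\geq\ve\tau-C$ by \eqref{evol} and \eqref{basic}. Hence $v$ is bounded below, and we add a constant to it so that $v\geq 1$. For large $A$ we also have $\Box(\dot{\vp}+Av)\geq-AC$, and so
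\begin{equation}\label{low}
\dot{\vp}\geq-Av-C.
\end{equation}

By \cite[Proposition 3.1 and Section 4]{TW}, at points where $S\geq 1$ we have
$$\Box\log S\leq\frac{2}{S^2}\mathrm{Re}\langle\vartheta,\de S\rangle_\omega+C\tau,$$
where the fixed $(1,0)$ form $\vartheta$ is a trace of the torsion of $\omega_0$. The right hand side is at most $S^{-2}|\de\log S|_\omega^2+C\tau$. Let $P=\log S-Av+v^{-1}-Bt$, and suppose that its maximum over $t_0\leq t\leq t_1<T$ is attained at a point where $t>t_0$ and $S^2\geq(A+1)^2v^3$. There $\de\log S=(A+v^{-2})\de v$, and
$$0\leq\Box P\leq\left(\frac{(A+1)^2}{S^2}-\frac{2}{v^3}\right)|\de v|_\omega^2+(C-A\ve)\tau+(A+1)C-B.$$
This is impossible if we choose first $A$ and then $B$ large. So at the maximum either $t=t_0$ or $S^2<(A+1)^2v^3$, and in both cases $P\leq C$. Thus $S\leq Ce^{Av}$. Since $v$ is bounded on compact subsets of $X\backslash E$, this and \eqref{low} prove the lemma.
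\end{proof}

The easy implications in Theorems \ref{main} and \ref{main2} follow. Suppose that $-\Ric(\Omega)+\ddbar u\geq 0$. Then $\omega_0-T\Ric(\omega_0)$ is big for every $\omega_0$ with $T<\infty$, so (b) and (c) of Theorem \ref{main} fail. Moreover $\Ric(\Omega)\leq 0$ at a maximum of $u$ by \eqref{visc}. As such a $u$ exists for every $\Omega$, (d) fails too.

In Theorem \ref{main2}, suppose that $\alpha$ is big and that $\omega_j\to\omega_0$ uniformly. The time \eqref{time} is monotone and homogeneous in the initial metric, so the maximal times $T_j$ converge to $T$. Up to $\ddbar$ of a smooth function, $\omega_j-T_j\Ric(\omega_j)$ equals $\omega_j-T_j\Ric(\omega_0)$, which converges uniformly to $\alpha$. It is therefore big for large $j$, and (b) and (c) fail.

For the converse implications we need two preliminary constructions.

\begin{definition}
A compact set $K\subset X$ is {\em tame} if there is a smooth function $f$ on $X$ with $\ddbar f>0$ at every point of $K$.
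\end{definition}

Compact subsets and small compact neighborhoods of a tame set are tame. The following lemma uses duality in the manner of Sullivan \cite{Su}, and is similar in spirit to Sibony's result on unions of B-regular sets \cite{Si}.

\begin{lemma}\label{tame}
Let $K\subset K'$ be compact, with $K$ tame. If $K'\backslash K$ is covered by countably many locally closed strictly pseudoconvex real hypersurfaces, then $K'$ is tame.
\end{lemma}
\begin{proof}
Suppose not. By the Hahn-Banach theorem there is a probability measure $\mu$ on the set of unit vectors $\xi\in T^{1,0}X|_{K'}$ with
\begin{equation}\label{harm}
\int(\ddbar f)(\xi)\,d\mu=0\quad\textrm{for all }f\in C^\infty(X,\mathbb{R}).
\end{equation}
Let $L\subset K'$ be the projection of its support. Since $K$ is tame, $L\backslash K$ is not empty. Each hypersurface is a countable union of compact sets, so by Baire's theorem there is an open set $V$ such that $L\cap V$ is nonempty and lies in one of them. Shrinking $V$, we find a function $r$ on $V$ which vanishes on $L\cap V$, and satisfies $(\ddbar r)(\xi)>0$ there whenever $\xi\neq 0$ and $\xi r=0$.

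Let $0\leq\chi\in C_c^\infty(V)$ be positive somewhere on $L$. Taking $f=\chi r^2$ in \eqref{harm} gives $\int\chi|\xi r|^2d\mu=0$. So $\xi r=0$ holds $\mu$-almost everywhere on $\{\chi>0\}$, while $d\chi=0$ on $\{\chi=0\}$. Taking $f=\chi r$ now gives $\int\chi\,(\ddbar r)(\xi)d\mu=0$, but this integral is positive.
\end{proof}

We will use this as follows. Let $K_0$ be tame, possibly empty, and let $B_1,\dots,B_m$ be balls, each relatively compact in a coordinate chart, which cover $X\backslash K_0$. The open sets $D_j=B_j\backslash\bigcup_{i<j}\ov{B}_i$ are disjoint, and cover the complement of $K_0\cup\bigcup_j\de B_j$. By Lemma \ref{tame} this last set has a tame compact neighborhood $K$. Hence there are functions
\begin{equation}\label{cells}
0\leq\kappa_j\in C^\infty_c(D_j),\quad\textrm{with }\sum_j\kappa_j=1\textrm{ outside the tame set }K.
\end{equation}

Next, let $Z$ be a nowhere vanishing smooth $(1,0)$ vector field on an open subset of $X$, and define complex vector fields by
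$$Z_0=Z,\qquad Z_{k+1}=[\ov{Z},Z_k].$$
Fix $N=3n+1$. We call $Z$ {\em twisted} if $Z_0,\dots,Z_N$ span $T_xX\otimes\mathbb{C}$ at every point of its domain. In this case $\mathrm{Re}\,Z$, $\mathrm{Im}\,Z$ and their iterated brackets span the real tangent space. The following is a variant of Lobry's theorem on generic pairs of vector fields \cite{Lo}.

\begin{lemma}\label{generic}
Let $W_i$ be countably many nowhere vanishing smooth $(1,0)$ vector fields on open subsets of $X$. There are smooth automorphisms $G$ of the complex vector bundle $T^{1,0}X$, arbitrarily $C^\infty$-close to the identity, such that every $GW_i$ is twisted.
\end{lemma}
\begin{proof}
Given $Z=\sum_a Z^a\de_a$ with $Z(x)\neq 0$, choose the coordinates so that $Z(x)=\de_1$. By induction on $k\geq 1$,
$$Z_k(x)=\sum_a(\de_{\ov{1}}^kZ^a)\,\de_a-\sum_a\ov{(\de_1^{k-1}\de_{\ov{1}}Z^a)}\,\de_{\ov{a}}+\cdots,$$
where the omitted terms depend only on the $(k-1)$-jet of $Z$ at $x$. For $k\geq 2$ the displayed derivatives are independent jet coordinates. So the map which sends the $N$-jet of $Z$ at $x$ to $(Z_2(x),\dots,Z_N(x))\in(\mathbb{C}^{2n})^{3n}$ is a submersion, its differential being block triangular with surjective diagonal blocks.

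The $3n$-tuples which do not span $\mathbb{C}^{2n}$ form a finite union of submanifolds of real codimension at least $2n+2$. The map from $N$-jets of $G$ to $N$-jets of $GW_i$ is linear and onto. Hence the jets of invertible $G$ at which some $GW_i$ fails to be twisted lie in countably many submanifolds of codimension greater than $2n$. By Thom's transversality theorem, the jets of a dense set of sections $G$ avoid all of them.
\end{proof}

\begin{definition}\label{adm}
Let $\beta\geq 0$ be a smooth $(1,1)$ form. A {\em null field} is a nowhere vanishing smooth $(1,0)$ vector field $Z$ on an open set, with $\beta(Z)=0$. We call $\beta$ {\em admissible} if there is a tame set $\Sigma$ of measure zero such that $X\backslash\Sigma$ is connected and is covered by domains of null fields. We call $\beta$ {\em twisted} if in addition
\begin{itemize}
\item[(i)] these null fields can be chosen to be twisted, and
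\item[(ii)] on some open set $U$ with tame complement, $\ker\beta$ is spanned by a single twisted null field.
\end{itemize}
\end{definition}

An admissible form satisfies $\beta^n=0$ on all of $X$, by continuity.

\begin{proposition}\label{approx}
Every admissible form is a $C^\infty$ limit of twisted forms, with the same set $\Sigma$.
\end{proposition}
\begin{proof}
Let $\beta_0$ be admissible and let $K_0$ be a tame compact neighborhood of $\Sigma$. Cover $X\backslash K_0$ by finitely many balls $B_j$ which carry null fields $W_j$, and take $\kappa_j$ as in \eqref{cells}. Measuring norms with any Hermitian metric, set
$$\beta_1(\xi)=\beta_0(\xi)+\ve\sum_j\kappa_j|\xi\wedge W_j|^2,\qquad\ve>0.$$
Let $W$ be the vector field on $\bigcup_jD_j$ which equals $W_j$ on $D_j$. It is a null field of $\beta_1$, and it spans $\ker\beta_1$ on $U=\{\sum_j\kappa_j>0\}$, whose complement is tame. Near each point outside $\bigcup_jD_j$ we have $\beta_1=\beta_0$. So $X\backslash\Sigma$ is covered by the domains of countably many null fields of $\beta_1$, one of which is $W$. Apply Lemma \ref{generic} to these fields. Then $\beta(\xi)=\beta_1(G^{-1}\xi)$ is twisted, and tends to $\beta_0$ as $\ve\to 0$ and $G\to\mathrm{Id}$.
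\end{proof}

\begin{lemma}\label{const}
If $\beta$ is twisted, every $\beta$-psh function $u$ is constant.
\end{lemma}
\begin{proof}
We may assume that $\max u=0$. Let $F$ be the compact set $\{u=0\}$. Suppose first that $F\subset\Sigma$, and let $\ddbar f>0$ on a neighborhood of $\Sigma$. For small $\ve>0$ the maximum of $u+\ve f$ is attained in this neighborhood. By \eqref{visc} we get $\beta>0$ at that point, although $\beta^n=0$. Thus $F$ meets $X\backslash\Sigma$.

We now follow Bony's argument. Let $Z$ be a twisted null field in a chart. Let $q=r^2-|z-y|^2$, and suppose that the closed ball $\{q\geq 0\}$ meets $F$ only at one point $x$ of its boundary. We claim that $Zq(x)=0$. If not, then for large $A$ the function $v=e^{Aq}-1$ satisfies $(\ddbar v)(Z)>0$ on a small closed ball $B$ centered at $x$. On the compact set $\de B\cap\{v\geq 0\}$ the maximum of $u$ is negative. So for small $\ve>0$ we have $u+\ve v<0$ on $\de B$, while $u+\ve v=0$ at $x$. At an interior maximum, \eqref{visc} gives $0<\ve(\ddbar v)(Z)\leq\beta(Z)=0$, which proves the claim.

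By \cite[Th\'eor\`eme 2.1]{Bo}, a closed set is invariant under the flow of any Lipschitz vector field which is tangent to all the exterior spheres at their points of contact. So $F$ is invariant under the local flows of $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$. By the Chow-Rashevskii theorem $F\backslash\Sigma$ is open. Since $X\backslash\Sigma$ is connected and dense, $F=X$.
\end{proof}

\begin{theorem}\label{coll}
Let $\omega_0=\beta+T\Ric(\Omega)$ be a Hermitian metric, where $T>0$ and $\beta$ is twisted. Then $T$ is the maximal existence time of \eqref{crf}. As $t\to T$, the solution $\vp$ of \eqref{ma} converges uniformly to a constant, and $\vol(X,\omega(t))\to 0$.
\end{theorem}
\begin{proof}
The forms
\begin{equation}\label{ref}
\hat{\omega}_t=\Big(1-\frac{t}{T}\Big)\omega_0+\frac{t}{T}\beta
\end{equation}
are positive for $0\leq t<T$, while $\beta+\ddbar\psi$ is not positive at a maximum of $\psi$. So the first assertion follows from \eqref{time}.

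At a spatial minimum of $\vp$ we have $\dot{\vp}\geq n\log(1-t/T)-C$. This is integrable in $t$, so $\vp\geq-C$. By \eqref{basic}, $\vp-Ct$ decreases to a bounded $\beta$-psh function. This function is constant by Lemma \ref{const}, and the convergence is uniform by Dini's theorem. It follows that $\omega(t)\to\beta$ as currents. In particular $\int_XS\,\Omega\leq C$, and for every null field $Z$ the nonnegative functions $\omega(Z)$ satisfy
\begin{equation}\label{null}
\omega(Z)\to 0\quad\textrm{in }L^1_{\rm loc}\textrm{ as }t\to T.
\end{equation}
On compact subsets of the domain of $Z$ we have $e^{\dot{\vp}}\leq C\omega(Z)S^{n-1}$. H\"older's inequality then shows that $e^{\dot{\vp}/n}\to 0$ in $L^1_{\rm loc}(X\backslash\Sigma)$. Since $\dot{\vp}\leq C$ and $\Sigma$ has measure zero, $\int_X\omega^n=\int_Xe^{\dot{\vp}}\Omega\to 0$.
\end{proof}

It remains to find admissible forms in each of our three situations. Let $\theta$ be a smooth real $(1,1)$ form, regarded as a selfadjoint endomorphism by means of a Hermitian metric. If $\Psi:\mathbb{R}\to[0,\infty)$ is smooth, applying $\Psi$ to the eigenvalues gives a smooth form $\Psi(\theta)\geq 0$.

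\begin{lemma}\label{calc}
Suppose that $\Psi$ vanishes on an open set $I\subset\mathbb{R}$, and that at every point $\theta$ has an eigenvalue in $I$. Then $\Psi(\theta)$ is admissible, with $\Sigma=\emptyset$.
\end{lemma}
\begin{proof}
Let $V$ be a smooth $(1,0)$ vector field such that $V(x)$ is an eigenvector with eigenvalue $\lambda\in I$, and let $\chi\in C_c^\infty(I)$ satisfy $\chi(\lambda)=1$. Then $\chi(\theta)V$ is a null field near $x$.
\end{proof}

\begin{proposition}\label{one}
If $K_X$ is not pseudoeffective, there are an admissible form $\beta$, with $\Sigma=\emptyset$, and a volume form $\Omega$ such that $\beta+\Ric(\Omega)>0$.
\end{proposition}
\begin{proof}
By Yang's theorem there is a Hermitian metric $\omega_X$ of positive Chern scalar curvature, and after scaling we have $\tr{\omega_X}{\Ric(\omega_X)}>n$. Let $\Omega=\omega_X^n$. At every point $\Ric(\Omega)$ has an eigenvalue in $I=(1,\infty)$ with respect to $\omega_X$. Choose $\Psi\geq 0$ which vanishes on $I$ and satisfies $\Psi(\lambda)+\lambda>0$ for all $\lambda$, and put $\beta=\Psi(\Ric(\Omega))$.
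\end{proof}

\begin{proposition}\label{two}
If $T<\infty$ and $\alpha=\omega_0-T\Ric(\omega_0)$ is not big, then $\omega_0$ is a uniform limit of metrics $\beta+T\Ric(\Omega)$ with $\beta$ admissible and $\Sigma=\emptyset$.
\end{proposition}
\begin{proof}
All eigenvalues are taken with respect to $\omega_0$. Fix $\eta>0$ and let $m=2n\eta$. We claim that there is a smooth function $\psi$ such that
\begin{equation}\label{theta}
\theta=\alpha+\eta\omega_0+\ddbar\psi>0
\end{equation}
and $\theta$ has an eigenvalue less than $m$ at every point.

Formula \eqref{time}, at time $T/(1+\eta)$, gives one form $\theta_0$ as in \eqref{theta}. For $\delta>0$ and a positive form $\theta$ with eigenvalues $\lambda_i$, let
$$F_\delta(\theta)=\sum_i\left(\delta\log\lambda_i-\frac{1}{\lambda_i}\right).$$
This symmetric function on the positive orthant is concave and has positive partial derivatives. It tends to $-\infty$ at the boundary, and to $+\infty$ along rays and when one variable tends to infinity with the others fixed. For such a function, Sz\'ekelyhidi's theorem \cite[Theorem 2]{Sz} bounds in $C^{2,\gamma}$ the solutions of $F_\delta(\theta_0+\ddbar u)=h$ with $\sup u=0$, in terms of $h$ and the background data. (In his terminology, $0$ is a $\mathcal{C}$-subsolution for every $h$.) Consider the equations
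$$F_\delta(\theta_0+\ddbar u_s)=(1-s)F_\delta(\theta_0)+c_s,\qquad 0\leq s\leq 1,$$
for a function $u_s$ and a constant $c_s$. The maximum principle gives $|c_s|\leq\sup|F_\delta(\theta_0)|$, so the set of $s$ for which there is a solution is closed. The linearization in $u_s$ is an elliptic operator of index zero, whose kernel consists of the constants and whose image does not contain $1$. So this set is also open. At $s=1$ we obtain a form $\theta_\delta=\alpha+\eta\omega_0+\ddbar\psi_\delta>0$, with $\sup\psi_\delta=0$, such that $F_\delta(\theta_\delta)$ is constant.

If the claim is false, then for each $\delta$ all the eigenvalues of $\theta_\delta$ are at least $m$ at some point. The constant is then at least $n(\delta\log m-1/m)$. Hence, everywhere on $X$,
$$\sum_i\frac{1}{\lambda_i}\leq\frac{n}{m}+\delta\sum_i\log\frac{\lambda_i}{m}\leq\frac{n+\delta\,\tr{\omega_0}{\theta_\delta}}{m},$$
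and therefore $\theta_\delta\geq 2\eta(1-\delta\,\tr{\omega_0}{\theta_\delta})\omega_0$. The functions $\psi_\delta$ are $(\alpha+\eta\omega_0)$-psh, so along a sequence $\delta\to 0$ they converge in $L^1$ to a quasi-plurisubharmonic function $u$. Integration by parts shows that the positive functions $\tr{\omega_0}{\theta_\delta}$ stay bounded in $L^1$. In the limit we get $\alpha+\ddbar u\geq\eta\omega_0$, which contradicts our hypothesis and proves the claim.

Now choose $\Psi\geq 0$ which vanishes on $(-\infty,m)$ and has $|\Psi(\lambda)-\lambda|\leq 2m$ for $\lambda\geq 0$. By Lemma \ref{calc}, $\beta=\Psi(\theta)$ is admissible. With $\Omega=e^{\psi/T}\omega_0^n$ we have
$$\beta+T\Ric(\Omega)-\omega_0=(\beta-\theta)+\eta\omega_0,$$
and the eigenvalues of this form are at most $(4n+1)\eta$ in absolute value.
\end{proof}

\begin{proposition}\label{three}
If $\omega_0$ is K\"ahler and its flow collapses at time $T<\infty$, then $\omega_0$ is a $C^\infty$ limit of metrics $\beta+T\Ric(\Omega)$ with $\beta$ admissible.
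\end{proposition}
\begin{proof}
By \cite[Theorem 1.4]{HX}, a nef class which is the sum of a K\"ahler class and a positive multiple of $c_1(K_X)$ is the pullback of a K\"ahler class $[\omega_Y]$ under a holomorphic map $\pi:X\to Y$ onto a normal compact K\"ahler space. We apply this to $[\omega_0-T\Ric(\omega_0)]$. This class has volume zero, so $\dim Y<n$. By the $\de\db$-lemma, $\omega_0=\beta_0+T\Ric(\Omega)$ for some $\Omega$, where $\beta_0=\pi^*\omega_Y$. The form $\beta_0\geq 0$ has constant rank $\dim Y$ outside a proper analytic subset $E$. This set need not be tame, so we move it.

By the Weierstrass preparation theorem we can cover $X$ by finitely many balls $B_j$, with coordinates $z=(z_1,z')$, such that the projection $z\mapsto z'$ has finite fibers on $E\cap B_j$. Then $E\cap B_j$ lies in countably many graphs $\{z_1=g(z')\}$ of locally defined holomorphic functions. Indeed, away from countably many locally analytic sets of smaller dimension, it is a manifold on which the projection is an immersion. Such a manifold is locally contained in a graph, and we conclude by induction on the dimension.

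Take $D_j,\kappa_j,K$ as in \eqref{cells}, with $K_0=\emptyset$. Define
$$\Phi(z)=(z_1+\ve\kappa_j(z)|z'|^2,z')\quad\textrm{on }D_j,$$
and $\Phi=\mathrm{Id}$ elsewhere. For small $\ve>0$ this is a diffeomorphism of $X$ which preserves each $D_j$. The set $\Sigma=\Phi^{-1}(E)$ has measure zero and connected complement. Outside $K$ it is covered by countably many hypersurfaces of the form
$$\mathrm{Re}(z_1-g(z'))+\ve|z'|^2=0.$$
These are strictly pseudoconvex, so $K\cup\Sigma$ is tame by Lemma \ref{tame}.

Let $\beta$ be the form with coefficients $(\beta_0)_{a\ov{b}}\circ\Phi$ on each $D_j$, and equal to $\beta_0$ elsewhere. It is smooth and semipositive, and has constant rank $\dim Y<n$ outside $\Sigma$. Thus it is admissible, and $\beta\to\beta_0$ smoothly as $\ve\to 0$.
\end{proof}

\section{Finite time extinction}\label{sectext}
We now turn to the diameter. The mechanism can be seen in an explicit example. On $\mathbb{CP}^1\times(\mathbb{C}/\mathbb{Z}[\sqrt{-1}])$ let $\zeta=dw+\de h$, where $w$ is the coordinate on the second factor and $h:\mathbb{CP}^1\to\mathbb{C}$ is the orthogonal projection of the round sphere to an equatorial plane. If $\Ric(\omega_{\rm FS})=\omega_{\rm FS}$, then
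$$\omega(t)=(1-t)\omega_{\rm FS}+\sqrt{-1}\,\zeta\wedge\ov{\zeta}$$
solves \eqref{crf}, because $\omega(t)^2$ does not involve $h$. The form $d\zeta$ is a constant multiple of $h\,\omega_{\rm FS}$, and the real analytic function $h$ does not take values in a real line, so $\ker\zeta$ is bracket generating. Any two points are then joined by a curve tangent to $\ker\zeta$, of length at most $C\sqrt{1-t}$.

The general statement is the following.

\begin{theorem}\label{ext}
In the setting of Theorem \ref{coll}, $\diam(X,\omega(t))\to 0$ as $t\to T$.
\end{theorem}

Together with Proposition \ref{approx} and Theorem \ref{coll}, this shows that every Hermitian metric $\beta+T\Ric(\Omega)$ with $\beta$ admissible is a $C^\infty$ limit of metrics with both collapsing and extinction at time $T$. Propositions \ref{one}, \ref{two} and \ref{three} then complete the proofs of Theorems \ref{main}, \ref{main2} and \ref{main3} respectively.

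For the proof we need a suitable Hermitian metric $H$ on the holomorphic cotangent bundle. For $\xi\in T^{1,0}_xX$ and a $(1,0)$ covector $p$ at $x$, let
\begin{equation}\label{curv}
R_H(\xi,p)=\min_\sigma\,(\ddbar|\sigma|_H^2)(\xi),
\end{equation}
where $\sigma$ runs over the local holomorphic $1$-forms with $\sigma(x)=p$. In a holomorphic frame which is normal at $x$, meaning that $H_{a\ov{b}}(x)=\delta_{ab}$ and $dH_{a\ov{b}}(x)=0$, we have
$$R_H(\xi,p)=\sum\de_i\de_{\ov{j}}H_{a\ov{b}}\,\xi^i\ov{\xi^j}p_a\ov{p_b}.$$
So $R_H$ is the Chern bisectional curvature of the dual metric on $T^{1,0}X$, and the condition $p(\xi)=0$ says that its two arguments are orthogonal.

\begin{lemma}\label{pos}
If $\beta$ is twisted, there is a metric $H$ such that $R_H(\xi,p)>0$ for all nonzero $\xi,p$ with $\beta(\xi)=0$ and $p(\xi)=0$.
\end{lemma}
\begin{proof}
We add to a given metric the squares of iterated brackets, with a hierarchy of weights. This idea comes from the theory of hypocoercivity \cite{Vi}.

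Let $U$ and $Z$ be as in Definition \ref{adm}(ii). Let $\mathcal{C}$ be the compact set of pairs $(\xi,p)$ of $\omega_0$-length one with $\beta(\xi)=0$ and $p(\xi)=0$, and let $\mathcal{B}(H)$ be the compact subset where $R_H\leq 0$. Put
$$\mathcal{C}_k=\{(\xi,p)\in\mathcal{C}|_U\ |\ p(Z_0)=\dots=p(Z_k)=0\}.$$
Then $\mathcal{C}_0=\mathcal{C}|_U$ because $Z$ spans $\ker\beta$, and $\mathcal{C}_N=\emptyset$ because $Z$ is twisted. By descending induction on $k$ we construct metrics $H_k$ such that $\mathcal{B}(H_k)$ lies over $U$ and does not meet $\mathcal{C}_k$. Then $\mathcal{B}(H_0)$ is empty, as we want.

For a smooth function $f$ we have
$$R_{e^fH}(\xi,p)=e^f\big(R_H(\xi,p)+|p|^2_H(\ddbar f)(\xi)\big).$$
Since $X\backslash U$ is tame, a conformal change of any metric provides $H_N$.

Given $H_{k+1}$, choose $\chi\in C_c^\infty(U)$ equal to $1$ on the projection of $\mathcal{B}(H_{k+1})$, and for $A>0$ set
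$$|p|^2_{H_k}=|p|^2_{H_{k+1}}+A\chi^2|p(Z_k)|^2.$$
The metric is unchanged near $X\backslash U$, so $\mathcal{B}(H_k)$ lies over $U$. Let $(\xi,p)\in\mathcal{C}_k$ lie over $x$, and let $\sigma$ be a local holomorphic $1$-form with $\sigma(x)=p$. The function $w=\chi\,\sigma(Z_k)$ vanishes at $x$, so
$$(\ddbar|w|^2)(\xi)=|\xi w|^2+|\ov{\xi}w|^2.$$
Since $d\sigma$ is of type $(2,0)$, Cartan's formula gives $\mathcal{L}_{\ov{Z}}\sigma=0$, and hence $\ov{Z}(\sigma(Z_k))=\sigma(Z_{k+1})$. As $\xi$ is a multiple of $Z$, we deduce from \eqref{curv} that on $\mathcal{C}_k$
$$R_{H_k}(\xi,p)\geq R_{H_{k+1}}(\xi,p)+A\chi^2\frac{|p(Z_{k+1})|^2}{\omega_0(Z)}.$$
On the compact set $\mathcal{C}_k\cap\mathcal{B}(H_{k+1})$ we have $\chi=1$, and $p(Z_{k+1})\neq 0$ by the induction hypothesis. So the right hand side is positive there if $A$ is large. On the rest of $\mathcal{C}_k$ it is positive for every $A$.
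\end{proof}

Gradient estimates for the complex Monge-Amp\`ere equation, such as that of B\l ocki \cite{Bl}, use the positivity of the reference form to absorb the curvature of the background metric. Lemma \ref{pos} replaces this positivity in the directions where \eqref{ref} degenerates.

\begin{proposition}\label{grad}
In the setting of Theorem \ref{coll}, $|\de\vp|_{\omega_0}\leq C$ on $X\times[0,T)$.
\end{proposition}
\begin{proof}
Let $H$ be given by Lemma \ref{pos}. By compactness there are $\delta>0$ and $\Lambda\geq 1$ such that, for all $\xi$ and $p$,
\begin{equation}\label{quant}
R_H(\xi,p)\geq\big(\delta\,\omega_0(\xi)-\Lambda\beta(\xi)\big)|p|_H^2-\Lambda|p(\xi)|^2.
\end{equation}

Let $Q=|\de\vp|_H^2$. Given $x\in X$, choose a holomorphic coframe which is normal for $H$ at $x$, and let $V_a$ be the dual holomorphic vector fields. This can be done so that the $1$-jets of the $V_a$ at $x$ are bounded independently of $x$. The Lie derivative $\mathcal{L}_{V_a}$ commutes with $\ddbar$, so differentiating \eqref{ma} gives
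$$\Box(V_a\vp)=\tr{\omega}{(\mathcal{L}_{V_a}\hat{\omega}_t)}-\frac{\mathcal{L}_{V_a}\Omega}{\Omega}.$$
By \eqref{basic}, this has absolute value at most $C\tau$ at $x$. If $e_1,\dots,e_n$ is an $\omega(t)$-unitary basis at $x$, we obtain from \eqref{quant}
\begin{equation}\label{boch}
\begin{split}
\Box Q&=-\sum_iR_H(e_i,\de\vp)-\sum_a\big(|\de V_a\vp|_\omega^2+|\db V_a\vp|^2_\omega\big)\\
&\quad+2\,\mathrm{Re}\sum_a\ov{V_a\vp}\,\Box(V_a\vp)\\
&\leq(-\delta\tau+\Lambda\,\tr{\omega}{\beta})Q+\Lambda|\de\vp|_\omega^2+C_0\tau\sqrt{Q}.
\end{split}
\end{equation}

By Theorem \ref{coll} there are $t_0\in[T/2,T)$ and $c\in\mathbb{R}$ such that $w=\vp+c$ satisfies
$$\frac{1}{12\Lambda}\leq w\leq\frac{1}{4\Lambda}\quad\textrm{on }X\times[t_0,T).$$
On this time interval $\hat{\omega}_t\geq\beta/2$. By \eqref{basic} we can fix $B$ with
$$\frac{n-\dot{\vp}}{2w}<\frac{\delta}{2}\tau+B.$$
Let $P=\log Q-\frac{1}{2}\log w-Bt$. Suppose that its maximum on $X\times[t_0,t_1]$, $t_1<T$, is attained at a point where $t>t_0$ and $Q\geq\max(1,4C_0^2/\delta^2)$. There $\de\log Q=\de\vp/(2w)$, so \eqref{evol} and \eqref{boch} give
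\[\begin{split}
0\leq\Box P&=\frac{\Box Q}{Q}-\frac{\Box\vp}{2w}-\frac{|\de\vp|^2_\omega}{4w^2}-B\\
&\leq-\frac{\delta}{2}\tau+\Big(\Lambda-\frac{1}{4w}\Big)\tr{\omega}{\beta}+\Big(\Lambda-\frac{1}{4w^2}\Big)|\de\vp|^2_\omega+\frac{n-\dot{\vp}}{2w}-B.
\end{split}\]
Both expressions in parentheses are nonpositive, so the right hand side is negative, a contradiction. Hence $P$ is bounded above independently of $t_1$, and so is $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
We pass from the potential to the distance function by an argument like that of Y. Li \cite{Li}. Fix $x_0\in X$ and let $\rho_t$ be the $\omega(t)$-distance from $x_0$. This function is Lipschitz, and almost everywhere we have
\begin{equation}\label{lip}
|\xi\rho_t|^2\leq C\omega(\xi)\quad\textrm{for all }\xi\in T^{1,0}X.
\end{equation}
Work in one of finitely many fixed charts, with the Euclidean gradient and measure. Given concentric balls $B_r\subset B_{2r}$ in the chart, let $0\leq\chi\in C_c^\infty(B_{2r})$ equal $1$ on $B_r$, with $|\nabla\chi|\leq C/r$. Integrating by parts once and using Proposition \ref{grad}, we get
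$$\int_{B_r}|\nabla\rho_t|^2\leq C\int\chi\,\tr{\rm Euc}{\,\omega}\leq Cr^{2n}+C\int|\nabla\chi||\nabla\vp|\leq Cr^{2n-1}.$$
Thus $\int_{B_r}|\nabla\rho_t|\leq Cr^{2n-\frac{1}{2}}$. Since $\rho_t(x_0)=0$, Morrey's lemma \cite[Theorem 7.19]{GT} gives
\begin{equation}\label{hold}
\|\rho_t\|_{C^{1/2}(X,\omega_0)}\leq C.
\end{equation}

Let $\rho$ be the uniform limit of $\rho_{t_j}$ along any sequence $t_j\to T$ for which it exists, and let $Z$ be a twisted null field. By \eqref{null} and \eqref{lip}, $Z\rho_t\to 0$ in $L^2_{\rm loc}$. So $Z\rho=0$ as a distribution, and $\ov{Z}\rho=0$ because $\rho$ is real. Then $Z_k\rho=0$ for all $k$, and $d\rho=0$ on the domain of $Z$. Since $X\backslash\Sigma$ is connected and dense, the continuous function $\rho$ is constant, equal to $\rho(x_0)=0$. By \eqref{hold} and the Arzel\`a-Ascoli theorem we conclude that $\rho_t\to 0$ uniformly, and $\diam(X,\omega(t))\leq 2\sup\rho_t\to 0$.
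\end{proof}

We end with the two partial results mentioned in the introduction.

\begin{remark}\label{rate}
When $\Sigma=\emptyset$, as is the case for the flows constructed for Theorems \ref{main} and \ref{main2}, we have
$$\diam(X,\omega(t))\leq C(T-t)^{\frac{1}{4n+2}}.$$
To see this, cut off finitely many twisted null fields to obtain global fields $W_j$, such that near each point one of them is twisted. The operator $Lu=\sum_j(\ddbar u)(W_j)$ is the sum of the squares of the fields $\mathrm{Re}\,W_j$, $\mathrm{Im}\,W_j$ and of a first order term. No function has $Lu>0$ everywhere, so the Hahn-Banach theorem gives a probability measure $\mu$ with $L^*\mu=0$. Its density is smooth by H\"ormander's theorem \cite{Ho}, and positive by the strong maximum principle \cite{Bo}. By \eqref{lip} and \eqref{ref},
$$\sum_j\int_X|W_j\rho_t|^2d\mu\leq C\sum_j\int_X\omega(W_j)d\mu=C\sum_j\int_X\hat{\omega}_t(W_j)d\mu\leq C(T-t).$$
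The subelliptic estimate of \cite{Ho} and Rellich's lemma give a Poincar\'e inequality for the fields $W_j$. So $\|\rho_t-a_t\|_{L^2}^2\leq C(T-t)$, where $a_t$ is the average of $\rho_t$. If $b=\sup|\rho_t-a_t|$, then by \eqref{hold} we have $|\rho_t-a_t|\geq b/2$ on a ball of radius $C^{-1}b^2$. Hence $b^{4n+2}\leq C(T-t)$.
\end{remark}

\begin{remark}\label{gaud}
When $n=2$, the metric in Theorem \ref{main}(b) can be taken to be Gauduchon, that is, $\de\db$-closed. Indeed, if $K_X$ is not pseudoeffective, then by \cite[Lemme 3.3]{La} there is a Gauduchon metric $\omega_G$ whose Ricci form $\theta$ satisfies $\int_X\theta\wedge\omega_G>0$. Let $\eta=\de\gamma+\db\ov{\gamma}$, where $\gamma$ is a $(0,1)$ form with $\db\gamma\neq 0$, and choose its sign so that $\int_X\eta\wedge\omega_G\geq 0$. By Stokes' theorem $\int_X\eta^2=-2\int_X\db\gamma\wedge\de\ov{\gamma}<0$, so after multiplying $\gamma$ by a positive constant, $\alpha=\omega_G+\eta$ has $\int_X\alpha^2=0$.

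The form $\eta$ integrates to zero against $\theta$ and over every curve. Hence, for $0<s\leq T$ with $T$ small, $\alpha+s\theta$ has positive square, positive pairing with $\omega_G$, and positive integral over every curve. By Buchdahl's theorem \cite{Bu}, a $\de\db$-closed form with these properties becomes positive after adding $\ddbar$ of a smooth function. Let $\omega_0$ be the metric obtained in this way for $s=T$. By \eqref{time} its flow exists on $[0,T)$, and $\int_X\omega(t)^2=\int_X(\alpha+(T-t)\theta)^2\to 0$.
\end{remark}

\end{document}
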